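# A capacity criterion for the almost sure spiraling of geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when almost every geodesic of a negatively curved space stays near a given compact locally convex subset during $[t,t+g(t)]$, for arbitrarily large $t$. The answer is a capacity criterion. It requires no regularity of $g$, no malnormality and no assumption on orbit growth, and it holds for Gibbs measures and in rank one CAT(0) spaces. It reduces to a series test when $g$ is non decreasing or the growth is purely exponential, and we show that this test fails in general. We deduce a logarithm law for all groups of divergent type, and we extend the criterion, in a coarser form, to arbitrary convex subsets of CAT(−1) spaces.

*Keywords:* geodesic flow, spiraling, Khintchine theorem, logarithm law, capacity. *AMS codes:* 37D40, 53C22, 20F67, 11J83.

## 1 Introduction

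Let $M=\Gamma\backslash X$ be a complete Riemannian manifold with sectional curvature at most $-1$, universal cover $X$ and non elementary fundamental group $\Gamma$. Fix $o\in X$ and write $|\gamma|=d(o,\gamma o)$. In this introduction, $\Gamma$ has a finite critical exponent $\delta$ and is of divergent type, that is,
$$U(t)=\sum_{|\gamma|\le t}e^{-\delta|\gamma|}$$
tends to $+\infty$. "Almost every" refers to the Bowen-Margulis measure, which may be infinite. Let $\Gamma_0$ be a convex-cocompact subgroup of infinite index, with critical exponent $\delta_0$, and let $C$ be the convex hull of its limit set. The image of $C$ in $M$ may be, for instance, a closed geodesic or a compact immersed totally geodesic submanifold.

Let $\epsilon>0$ and $g:\mathbb R_+\to\mathbb R_+$. A geodesic ray or line $\rho$ is *$(\epsilon,g)$-Liouville* if, for arbitrarily large $t$, the segment $\rho([t,t+g(t)])$ lies in the closed $\epsilon$-neighborhood $\mathcal N_\epsilon C'$ of some $\Gamma$-translate $C'$ of $C$.

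The main theorem of Hersonsky and Paulin [HP] says that almost every or almost no line is $(\epsilon,g)$-Liouville according to whether $\int^{\infty}e^{-(\delta-\delta_0)g}$ diverges or converges. It assumes that $\Gamma_0$ is almost malnormal, that $e^{-g}$ is slowly varying, and that
$$\operatorname{Card}\{\gamma\in\Gamma:|\gamma|\le t\}\asymp e^{\delta t}.\tag{1}$$
We remove all three assumptions. Malnormality is not assumed anywhere below.

**Theorem 1.1.** *Assume (1), and let $g$ be any map. Almost every geodesic line is $(\epsilon,g)$-Liouville if*
$$\sum_{n\in\mathbb N}\exp\Big(-(\delta-\delta_0)\inf_{[n,n+1]}g\Big)$$
*diverges, and almost none is if it converges.*

**Theorem 1.2.** *Let $g$ be non decreasing. Without assuming (1), the same alternative holds with the series*
$$\sum_{\gamma\in\Gamma}e^{-\delta|\gamma|-(\delta-\delta_0)g(|\gamma|)}.$$

Let $\mathfrak p(\rho,t)$ be the supremum of the lengths of the intervals containing $t$ that $\rho$ maps into some $\mathcal N_\epsilon C'$, or $0$ if there is no such interval.

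**Corollary 1.3.** *For almost every geodesic line $\rho$,*
$$\limsup_{t\to+\infty}\frac{\mathfrak p(\rho,t)}{\log U(t)}=\frac1{\delta-\delta_0}.$$

For a $\mathbb Z^d$-cover of a closed hyperbolic surface, the left side of (1) is of order $e^t/t^{d/2}$ [PS]. The normalization $\log U(t)$ is then equivalent to $\frac12\log t$ if $d=1$, and to $\log\log t$ if $d=2$.

One would like a single series to cover both theorems. The natural candidates fail, even for Lipschitz maps.

**Theorem 1.4.** *(i) If (1) fails, there is a $1$-Lipschitz map $g$ such that $\int^\infty e^{-(\delta-\delta_0)g}$ diverges and almost no line is $(\epsilon,g)$-Liouville.*

*(ii) If the left side of (1) is $o(e^{\delta t})$, there is a $1$-Lipschitz map $g$ such that the series of Theorem 1.2 diverges and almost no line is $(\epsilon,g)$-Liouville.*

The assumption of (ii) holds whenever the Bowen-Margulis measure is infinite and the length spectrum is non arithmetic [Rob, Théo. 4.1.1].

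Our main result, Theorem 4.1, gives the necessary and sufficient condition for every $g$: a certain capacity, defined by linear inequalities on sequences of real numbers, must be positive. There, $X$ is a proper CAT(0) space, $\Gamma$ is any non elementary discrete group containing a rank one isometry, and the measure may be a conformal or a Gibbs one.

Section 2 collects estimates on shadows. Section 3 contains the main tool, a Borel-Cantelli lemma with a converse. We prove Theorem 4.1 in Section 4, and the above statements in Section 5. In Section 6, we drop every assumption on the convex set $C$, when $X$ is CAT(−1). The criterion obtained there is less explicit, and it decides the Liouville property for some $\epsilon$ rather than for a given one.

The subject goes back to Sullivan's work on cusp excursions [Sul]. The theorem of [HP] was extended to Gibbs measures by Paulin and Pollicott [PP], and to Morse convex subsets of rank one CAT(0) spaces by Bray and Zimmer [BZ]. Both papers keep malnormality, slow variation and purely exponential growth. Theorem 4.1 needs none of these, nor the Morse property, nor the counting assumption on $\Gamma_0$ made in [BZ]. Weighted Poincaré series as in Theorem 1.2 appear in the work of Fishman, Simmons and Urbański [FSU, Theo. 8.1] on monotone approximation by the orbit of one boundary point, which overlaps with Theorem 1.2 for closed geodesics. Our capacity is modeled on the Martin capacity of Benjamini, Pemantle and Peres for Markov chains [BPP]. The markers of Section 3 are related to the growth gap argument of [DOP].

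## 2 On shadows and their measures in CAT(0) spaces

From now on, $X$ is a proper CAT(0) space with base point $o$, and $\overline X=X\cup\partial_\infty X$. The discrete group of isometries $\Gamma$ has at least three limit points and contains a *rank one* isometry, that is, a hyperbolic one with an axis bounding no flat half-plane. The last condition is automatic if $X$ is CAT(−1). We write $f\lesssim f'$ if $f\le cf'$ for a constant $c$, subscripts indicating its dependence on parameters, and $f\asymp f'$ if both inequalities hold.

The words "by convexity" refer to the convexity of the distance between two geodesics, and of the distance from a geodesic to a convex set [BH, Chap. II.2]. For $\xi\in\partial_\infty X$, let $t\mapsto\xi_t$ be the ray from $o$ to $\xi$, and let $\xi_J$ be the image of an interval $J$. Define the *shadow*
$$\mathcal O_R(\gamma)=\{\xi\in\partial_\infty X: d(\xi_{|\gamma|},\gamma o)\le R\}.$$
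If $d(\xi_t,\gamma o)\le R$, then $\big||\gamma|-t\big|\le R$, $\xi\in\mathcal O_{2R}(\gamma)$, and by convexity
$$d\big(\xi_{t+s},\gamma(\gamma^{-1}\xi)_s\big)\le R\quad\text{for all }s\ge0.\tag{2}$$
The point $\xi$ is *conical* if, for some $R$, it lies in $\mathcal O_R(\gamma)$ for infinitely many $\gamma$. Note that a ball of radius $R$ contains $\gamma o$ for at most $\operatorname{Card}\{\gamma:|\gamma|\le2R\}$ elements $\gamma$.

We fix a Borel probability measure $\mu$ on $\partial_\infty X$ and a map $w:\Gamma\to\,]0,+\infty[$ such that, for every $R>0$, every $\gamma\in\Gamma$ and every Borel set $A$,
$$\mu(\gamma A)\asymp_R w(\gamma)\,\mu(A)\quad\text{if }\gamma A\subset\mathcal O_R(\gamma).\tag{3}$$
Taking $R=2|\gamma|$ gives $\mu(\gamma A)\asymp_\gamma\mu(A)$ for all $A$.

**Examples.** (a) A conformal density of dimension $\delta$, evaluated at $o$ and normalized, satisfies (3) with $w(\gamma)=e^{-\delta|\gamma|}$. Indeed, the Busemann cocycle $\beta_\xi(o,\gamma o)$ is within $R$ of $|\gamma|$ on $\mathcal O_R(\gamma)$.

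(b) In pinched negative curvature, the Patterson density of a Hölder potential $F$ with pressure $P$ satisfies (3) with $w(\gamma)=\exp\int_o^{\gamma o}(F-P)$, by [PPS, Lem. 3.4].

In both cases, the lines ending in a $\mu$-null set form a null set for the associated Bowen-Margulis or Gibbs measure. We therefore work with $\mu$.

The next result is a boundary form of the usual extension lemma (compare [Yan]).

**Lemma 2.1.** *There are $R_0>0$ and a finite set $F\subset\Gamma$ such that, for all $\gamma\in\Gamma$ and $\eta\in\partial_\infty X$, some $a\in F$ satisfies $\gamma a\eta\in\mathcal O_{R_0}(\gamma)$.*

**Proof.** We use three known facts. The pairs of fixed points $(\phi^-,\phi^+)$ of the rank one elements $\phi\in\Gamma$ are dense in the square of the limit set [Ham, Lin]. For such a $\phi$, we have $\phi^{\pm n}x\to\phi^\pm$ for every $x\in\overline X-\{\phi^\mp\}$. Finally, there are open neighborhoods $V^\pm$ of $\phi^\pm$ in $\overline X$ and a bounded set met by every geodesic from $V^-$ to $V^+$ [Bal, Lem. III.3.1, III.3.3].

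Given $(x,\eta)\in\overline X\times\partial_\infty X$, choose $\phi$ with $\phi^+\ne x$ and $\phi^-\neq\eta$, then $n$ with $\phi^{-n}x\in V^-$ and $\phi^n\eta\in V^+$. For all $(x',\eta')$ near $(x,\eta)$, the geodesics from $x'$ to $\phi^{2n}\eta'$ meet a fixed bounded set. By compactness, there are $R$ and a finite set $F$ such that, for all $(x,\eta)\in X\times\partial_\infty X$, one of the rays $[x,a\eta[$ with $a\in F$ passes within $R$ of $o$. Take $x=\gamma^{-1}o$ and $R_0=2R$. □

Let $R_1=R_0+\max_{a\in F}|a|$. For a Borel set $A$, define
$$\gamma*A=\mathcal O_{R_0}(\gamma)\cap\gamma FA.$$
By Lemma 2.1 and (3), and by convexity,
$$\mu(\gamma*A)\asymp w(\gamma)\mu(A),\qquad d(\xi_{|\gamma|+s},\gamma a\eta_s)\le R_1\ \text{ if }\xi=\gamma a\eta\in\mathcal O_{R_0}(\gamma),\ a\in F,\ s\ge0.\tag{4}$$
Taking $A=\partial_\infty X$ gives the shadow lemma: $\mu(\mathcal O_R(\gamma))\asymp_Rw(\gamma)$ for $R\ge R_0$. Since $\mathcal O_{R_0}(\gamma b)\subset\mathcal O_{2R_0+2|b|}(\gamma)$, we also get $w(\gamma b)\asymp_bw(\gamma)$.

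**Lemma 2.2.** *Let $0\le t_1\le\dots\le t_k$ and $\beta_1,\dots,\beta_k\in\Gamma$. The set of $\xi$ such that $d(\xi_{t_i},\beta_1\cdots\beta_io)\le R$ for all $i$ has measure $\lesssim_{R,k}w(\beta_1)\cdots w(\beta_k)$.*

**Proof.** This set lies in $\mathcal O_{2R}(\beta_1)$. By (2), its image under $\beta_1^{-1}$ lies in the analogous set defined by $2R$, the times $t_i-t_1$ and $\beta_2,\dots,\beta_k$. Conclude by (3) and induction. □

Fix a large integer $N\geq2$. For $t\in\mathbb R$, define
$$\Gamma_t=\{\gamma\in\Gamma:t-N<|\gamma|\le t\},\qquad u(t)=\sum_{\gamma\in\Gamma_t}w(\gamma),$$
so that $u(t)=0$ for $t<0$. (This notation is only used with a variable index; $\Gamma_0$ always denotes a subgroup.) The shadows $\mathcal O_{R_0}(\gamma)$, $\gamma\in\Gamma_t$, have bounded overlap. Hence
$$\mu\Big(\bigcup_{\gamma\in\Gamma_t}\gamma*A\Big)\asymp u(t)\mu(A),\qquad u(t)\lesssim1.\tag{5}$$

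**Lemma 2.3.** *If $N$ is large enough, then $\sum_{t-D\le|\gamma|\le t}w(\gamma)\lesssim_Du(t)$ for all $t$ and $D\ge0$. In particular, for $0\le s\le D$, we have $u(t-s)\lesssim_Du(t)$ and $1\lesssim_Du(s)$.*

**Proof.** Fix $\beta\in\Gamma$ with $|\beta|\ge R_0+R_1+1$, and assume that $N\ge\max_{b\in F\beta}|b|$. For every $\gamma$, the set $\gamma*\mathcal O_{R_0}(\beta)$ is non empty, so (4) provides $b\in F\beta$ with $|\gamma b|\ge|\gamma|+1$. If $t-D\le|\gamma|\le t$, at most $D+1$ such multiplications bring $\gamma$ into $\Gamma_t$. The resulting map has bounded fibers and changes $w$ by a bounded factor. □

The reverse inequality $u(t)\lesssim u(t-1)$ is not available, and we keep track of time shifts for this reason. The second assertion below is a version of Cassels's lemma [Cas].

**Lemma 2.4.** *Let $R\ge R_0$.*

*(i) Every $S\subset\Gamma$ has a subset $S'$ whose shadows $\mathcal O_R(\gamma)$ are pairwise disjoint and such that $\sum_{\gamma\in S'}w(\gamma)\gtrsim_R\mu\big(\bigcup_{\gamma\in S}\mathcal O_R(\gamma)\big)$.*

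*(ii) Let $A$ be a Borel set, $c>0$, and $S=\{\gamma:\mu(A\cap\mathcal O_R(\gamma))\ge c\,w(\gamma)\}$. Almost every point lying in $\mathcal O_R(\gamma)$ for infinitely many $\gamma\in S$ belongs to $A$.*

*(iii) A $\Gamma$-invariant Borel set of conical points has measure $0$ or $1$.*

**Proof.** (i) Go through $S$ by non decreasing length, keeping an element when its shadow misses those already kept. If $\mathcal O_R(\gamma)$ meets $\mathcal O_R(\gamma')$ and $|\gamma|\le|\gamma'|$, then $\mathcal O_R(\gamma')\subset\mathcal O_{3R}(\gamma)$ by convexity. Apply the shadow lemma.

(ii) Otherwise, there is a compact set $K$ of such points, disjoint from $A$, with $\mu(K)>0$. Let $V_j$ be the union of the shadows $\mathcal O_R(\gamma)$ meeting $K$ with $\gamma\in S$ and $|\gamma|\ge j$. By (i), $\mu(A\cap V_j)\gtrsim_R c\,\mu(K)$ for all $j$. But two points $\xi,\eta$ of such a shadow satisfy $d(\xi_t,\eta_t)\le2Rt/j$ for $t\le j$. Hence the decreasing sets $V_j$ have their intersection contained in $K$, a contradiction.

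(iii) The complement $A$ of the set contains $\gamma*A$ for all $\gamma$. If $\mu(A)>0$, then almost every conical point lies in $A$, by (4) and (ii). □

## 3 A capacity version of the Borel-Cantelli lemma

Say that $\xi$ *$R$-follows $\alpha\in\Gamma$ from time $t\ge0$* if some $\gamma\in\Gamma$ satisfies
$$d(\xi_t,\gamma o)\le R\quad\text{and}\quad d(\xi_{t+|\alpha|},\gamma\alpha o)\le R.$$
A *schedule* is a subset $W$ of $\mathbb N\times\Gamma$. Let $E_R(W)$ be the set of $\xi$ which $R$-follow $\alpha$ from time $m$ for pairs $(m,\alpha)\in W$ with arbitrarily large $m$. The set $E(W)=\bigcup_RE_R(W)$ is $\Gamma$-invariant and consists of conical points. For $c\in\mathbb Z$, let $W+c$ be the set of pairs $(m+c,\alpha)$ with $(m,\alpha)\in W$ and $m+c\geq0$. Put
$$p_m=\sum_{\alpha\,:\,(m,\alpha)\in W}w(\alpha).$$

A map $\nu:W\to\mathbb R_+$ has a *mass* $\|\nu\|=\sum\nu(m,\alpha)$ and a *potential*
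$$P\nu(n)=\sum_{(m,\alpha)\in W}\nu(m,\alpha)\,u(n-m-|\alpha|).$$
It is *admissible* if $\nu(m,\alpha)\le u(m)w(\alpha)$ on $W$ and $P\nu\le u$ on $\mathbb N$. Define
$$\operatorname{Cap}(W)=\lim_{M\to+\infty}\sup\{\|\nu\|:\nu\text{ is admissible and vanishes for }m<M\}.$$
If $\operatorname{Cap}(W)>0$, then $\sum u(m)p_m$ diverges.

Let $R_2=R_0+4R_1+N$. The schedule $W$ is *marked* if there are $D\ge0$ and arbitrarily long elements $\omega\in\Gamma$, called *markers*, with the following property. For no $\alpha$ occurring in $W$ does a point $\xi$ both $R_2$-follow $\alpha$ from a time $t$ and $R_2$-follow $\omega$ from a time $t'$, with
$$[t'-D,\,t'+|\omega|+D]\subset[t,\,t+|\alpha|].$$

**Theorem 3.1.** *[A] For every $R>0$, there is $c\in\mathbb N$ such that every schedule $W$ with $\mu(E_R(W))>0$ satisfies $\operatorname{Cap}(W+c)>0$.*

*[B] Let $W$ be marked. Then every $p_m$ is finite, and $\mu(E(W))=1$ in each of the following cases:*

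1. *$\operatorname{Cap}(W)>0$;*
2. *$\sum u(m)p_m$ diverges and $\inf_{\mathbb R_+}u>0$;*
3. *$\sum u(m)p_m$ diverges and $(p_m)$ is non increasing.*

**Proof of [A].** We may assume that $R\ge R_0$. Let $R'=R+R_0+R_1+N$ and let $c\ge R'$ be an integer. The implied constants depend on $R$ and $c$.

Fix $M$. Consider the triples $(m,\alpha,\gamma)$, with $(m,\alpha)\in W$ and $m\ge M$, for which some $\xi$ satisfies $d(\xi_m,\gamma o)\le R$ and $d(\xi_{m+|\alpha|},\gamma\alpha o)\le R$. By convexity, every $\eta\in\mathcal O_{R_0}(\gamma\alpha)$ satisfies these two inequalities with $R_0+3R$ in place of $R$. Hence $w(\gamma\alpha)\lesssim w(\gamma)w(\alpha)$, by Lemma 2.2.

The shadows $\mathcal O_{2R}(\gamma\alpha)$ cover $E_R(W)$. By Lemma 2.4 (i), there is a set $T$ of triples with pairwise disjoint shadows such that $\sum_Tw(\gamma\alpha)\gtrsim\mu(E_R(W))$. Define $\nu$ on $W+c$ by
$$\nu(m+c,\alpha)=\sum_{\gamma\,:\,(m,\alpha,\gamma)\in T}w(\gamma\alpha).$$
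Then $\|\nu\|\gtrsim\mu(E_R(W))$. Since $\big||\gamma|-m\big|\le R\le c$, Lemma 2.3 gives $\nu(m+c,\alpha)\lesssim u(m+c)w(\alpha)$.

Fix $n\in\mathbb N$. To each triple of $T$ with $s=n-c-m-|\alpha|\ge0$, associate the set
$$(\gamma\alpha)*\bigcup_{\beta\in\Gamma_s}\mathcal O_{R_0}(\beta).$$
These sets are pairwise disjoint, and have measure $\asymp w(\gamma\alpha)u(s)$ by (4) and (5). By (4), a ray ending in one of them is within $R_0+R_1$ of $\Gamma o$ at a time $|\gamma\alpha|+|\beta|$, which is within $R+N$ of $n-c$. Thus it is within $R'$ of $\Gamma o$ at time $n-c$. Therefore
$$P\nu(n)\lesssim\mu\{\xi:d(\xi_{n-c},\Gamma o)\le R'\}\lesssim\sum_{||\gamma|-(n-c)|\le R'}w(\gamma)\lesssim u(n),$$
by Lemma 2.3 and $c\ge R'$. A multiple of $\nu$, by a constant independent of $M$, is hence admissible.

**Proof of [B].** Fix a marker $\omega$ of length $\ell\ge D+R_2$. The implied constants depend on $\omega$. For $(m,\alpha)\in W$, let
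$$A(m,\alpha)=\bigcup_{\gamma\in\Gamma_m}\gamma*\big(\omega*(\omega*(\alpha*\mathcal O_{R_0}(\omega)))\big).$$
By (4) and (5), $\mu(A(m,\alpha))\asymp u(m)w(\alpha)$. By repeated use of (4), every point of $A(m,\alpha)$ $R_2$-follows $\omega$ from time $m$, $\alpha$ from time $m+2\ell$, and $\omega$ from time $m+2\ell+|\alpha|$.

We first claim that, for fixed $m$, the sets $A(m,\alpha)$ have uniformly bounded overlap. If $\xi\in A(m,\alpha)\cap A(m,\beta)$ and $|\alpha|\ge D$, then $|\beta|<|\alpha|+\ell+D$. Otherwise, the marker coming after $\alpha$ would violate the marking property for $\beta$. So for a given $\xi$, the possible lengths lie in two intervals of length at most $\ell+D$. By discreteness, $\xi$ $R_2$-follows from a given time only boundedly many elements with such lengths. This proves the claim. It also gives $u(m)p_m\lesssim1$, so that $p_m$ is finite.

We next claim that, if $n\ge m+3\ell$, then
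$$\mu\big(A(m,\alpha)\cap A(n,\beta)\big)\lesssim u(m)\,w(\alpha)\,u(n-m-|\alpha|)\,w(\beta).\tag{6}$$
Let $\xi$ be in the intersection. It follows $\alpha$ from time $m+2\ell$, and $\omega$ from time $n\ge m+2\ell+D$. The marking property forces $n+\ell+D>m+2\ell+|\alpha|$. Hence $s=n-m-|\alpha|\ge0$.

If $s\ge2\ell$, the ray to $\xi$ is within $R_2$ of an orbit point at each of the successive times
$$m,\quad m+2\ell,\quad m+2\ell+|\alpha|,\quad n,\quad n+2\ell,\quad n+2\ell+|\beta|.$$
The successive increments between these points are: an element of $\Gamma_m$, a bounded element, $\alpha$, an element $\kappa$, a bounded element, and $\beta$. As $\ell\ge R_2$, we have $s-4\ell\le|\kappa|\le s$. Summing the bound of Lemma 2.2 over all choices gives (6), by Lemma 2.3. If $s<2\ell$, omit the time $n$. The increment between $\alpha$ and $\beta$ is then bounded and $u(s)\gtrsim1$, which gives (6) again.

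Now let $\nu$ vanish for $m<M$, with $0<\|\nu\|<\infty$ and $\nu(m,\alpha)\le u(m)w(\alpha)$. Put
$$Z_m=\sum_\alpha\frac{\nu(m,\alpha)}{u(m)w(\alpha)}\mathbf 1_{A(m,\alpha)},\qquad Z=\sum_mZ_m,\qquad I(\nu)=\sum_{(n,\beta)\in W}\nu(n,\beta)\frac{P\nu(n)}{u(n)}.$$
Then $\int Z\,d\mu\asymp\|\nu\|$, and $Z_m\lesssim1$ by the first claim. In $\int Z^2d\mu$, the products $Z_mZ_n$ with $|m-n|<3\ell$ thus contribute $\lesssim\|\nu\|$. The others contribute $\lesssim I(\nu)$, by (6). By the Cauchy-Schwarz inequality,
$$\mu\Big(\bigcup_{(m,\alpha)\in W,\ m\ge M}A(m,\alpha)\Big)\gtrsim\frac{\|\nu\|^2}{\|\nu\|+I(\nu)}.\tag{7}$$
It suffices to bound the right side from below independently of $M$. Indeed, $E_{R_2+2\ell}(W)$ then has positive measure, and Lemma 2.4 (iii) applies.

In case 1, take $\nu$ admissible with finite mass bounded from below, and note that $I(\nu)\le\|\nu\|$.

In cases 2 and 3, take $\nu(m,\alpha)=u(m)w(\alpha)$ for $M\le m\le L$, and $0$ otherwise. Choose $L$ so large that $\|\nu\|\ge1$ and $\sum_{j=0}^Lu(j)p_j\le2\|\nu\|$. We have
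$$I(\nu)=\sum_{(m,\alpha)}\nu(m,\alpha)\sum_{n=M}^Lp_n\,u(n-m-|\alpha|).$$
In case 2, the inner sum is $\lesssim\|\nu\|$, since $u\asymp1$ on $\mathbb R_+$. In case 3, put $j=n-m-\lfloor|\alpha|\rfloor$. The terms with $j<0$ vanish, and the others are $\lesssim p_ju(j)$ by Lemma 2.3, so the inner sum is again $\lesssim\|\nu\|$. In both cases $I(\nu)\lesssim\|\nu\|^2$, as required. □

## 4 Spiraling geodesics

Let $C$ be a non compact closed convex subset of $X$, preserved with compact quotient by a subgroup $\Gamma_0$ of infinite index in $\Gamma$. Fix $r>0$ such that $d(o,C)\le r$, $C\subset\mathcal N_r(\Gamma_0o)$, and
$$\text{for all }x,y\in C,\text{ some ray of }C\text{ starting at }x\text{ passes within }r\text{ of }y.\tag{8}$$
That (8) holds for large $r$ is Ontaneda's theorem on non compact proper CAT(0) spaces with a discrete cocompact group of isometries [Ont]. We take $N\ge4r$.

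To handle small neighborhoods, we use the following condition.

**(P)** Every geodesic line staying at bounded distance from $C$ is contained in $C$.

It always holds if $X$ is CAT(−1). It is also assumed in [BZ], where an example shows that it is needed.

Let $g:\mathbb R_+\to\mathbb R_+$ be any map. For $m\in\mathbb N$ and $T\ge0$, define
$$G(m)=\Big\lfloor\inf_{t\ge m}\big(t+g(t)\big)\Big\rfloor,\qquad h(m)=G(m)-m,\qquad\Phi(T)=\sum_{\alpha\in\Gamma_0,\ T\le|\alpha|\le T+N}w(\alpha).$$
The *capacity* $\operatorname{cap}(g)$ is the limit, as $M\to+\infty$, of the supremum of $\sum_{m\ge M}\nu_m$ over the sequences $(\nu_m)_{m\geq M}$ such that, for all $m\geq M$ and $n\in\mathbb N$,
$$0\le\nu_m\le u(m)\Phi(h(m)),\qquad\sum_{k\ge M}\nu_k\,u(n-G(k))\le u(n).\tag{9}$$
The first constraint alone would give a series test. The second one accounts for the clustering of the returns to a compact set.

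**Theorem 4.1.** *Let $X,\Gamma,\mu$ be as in Section 2, let $C,\Gamma_0$ be as above, and let $g:\mathbb R_+\to\mathbb R_+$ be any map.*

*(i) If $\operatorname{cap}(g)=0$, then for $\mu$-almost every $\xi$, no ray ending at $\xi$ is $(\epsilon,g)$-Liouville, for any $\epsilon>0$.*

*(ii) If $\operatorname{cap}(g)>0$, there is $\epsilon>0$ such that $\mu$-almost every ray starting at $o$ is $(\epsilon,g)$-Liouville. If moreover (P) holds, then for $\mu$-almost every $\xi$, every ray ending at $\xi$ is $(\epsilon,g)$-Liouville for every $\epsilon>0$.*

*(iii) If $\operatorname{cap}(g)>0$, then $\sum_mu(m)\Phi(h(m))$ diverges. The converse holds if $g$ is non decreasing, or if $\inf_{\mathbb R_+}u>0$.*

For $a,b\in\mathbb N$, let $L_\epsilon(a,b)$ be the Borel set of $\xi$ such that, for infinitely many $m$, the segment $\xi_{[m-a,\,G(m)+b]}$ lies in $\mathcal N_\epsilon C'$ for some translate $C'$. Let $L=\bigcup_\epsilon L_\epsilon(0,0)$.

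If a ray ending at $\xi$ is $(\epsilon,g)$-Liouville, then $\xi\in L$: take $m=\lfloor t\rfloor$. Conversely, if $\xi\in L_\epsilon(0,1)$, then the ray from $o$ to $\xi$ is $(\epsilon,g)$-Liouville. So $L$ is the set of endpoints of the rays that are $(\epsilon,g)$-Liouville for some $\epsilon$.

We first show that the stays near $C$ can be lengthened at both ends.

**Proposition 4.2.** *If $\mu(L)>0$, there is $\epsilon>0$ such that $\mu(L_\epsilon(k,k))=1$ for all $k\in\mathbb N$.*

**Proof.** Choose $\epsilon_0$ with $\mu(L_{\epsilon_0}(0,0))>0$.

*Step 1. There is $\epsilon_1$ such that, for every $b$, almost every point of $L_{\epsilon_0}(0,0)$ lies in $L_{\epsilon_1}(0,b)$.*

We may assume that $b$ is large. Here $O(1)$ denotes quantities bounded independently of $b$, $m$ and $\xi$. Suppose that $m\geq1$ and $\xi_{[m,G(m)]}\subset\mathcal N_{\epsilon_0}C'$, and put $y=\xi_m$ and $h=h(m)$. We construct $\theta\in\Gamma$ and $B\subset\mathcal O_{R_0}(\theta)$ such that:

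- $|\theta|\ge m-O(1)$, and $\xi\in\mathcal O_R(\theta)$ with $R\geq R_0$ independent of $m$ and $\xi$;
- $\mu(B)\gtrsim_bw(\theta)$;
- for every $\eta\in B$, the segment $\eta_{[m,G(m)+b]}$ is within $O(1)$ of a translate of $C$.

If $h\le b$, choose $\theta$ with $d(\theta o,y)\le r+\epsilon_0$. Let $B=\theta*\mathcal O_{R_0}(\alpha)$, where $\alpha\in\Gamma_0$ is a fixed element with $|\alpha|\ge2b+r+\epsilon_0$. The three properties follow from (4) and convexity.

If $h>b$, let $z=\xi_{m+h}$. Apply (8) to the projections of $y$ and $z$ on $C'$, and let $\rho$ be the ray from $y$ asymptotic to the resulting ray. Then $\rho$ stays in $\mathcal N_{\epsilon_0}C'$ and $d(\rho(h),z)=O(1)$. The angle at $y$ between $\rho$ and $[y,z]$ is thus $O(1/h)$, so the angle between $\rho$ and $[y,o]$ is at least $\pi-O(1/h)$. Put $v=\rho(h+2b)$. By comparison with a Euclidean triangle,
$$d(y,[o,v])\le(h+2b)\,O(1/h)=O(1).$$
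Choose $\theta$ with $d(\theta o,v)\le r+\epsilon_0$, and let $B=\mathcal O_{R_0}(\theta)$. Then $|\theta|=G(m)+2b+O(1)\ge G(m)+b$, and $d(\theta o,z)\le2b+O(1)$. A ray from $o$ ending in $B$ is within $O(1)$ of $y$ at time $m$, and of $v$ at time $|\theta|$. The three properties follow by convexity.

Let $\epsilon_1$ be the bound in the third property. For each $M$, apply Lemma 2.4 (ii) to the set $A$ of points $\eta$ such that $\eta_{[m,G(m)+b]}$ lies in some $\mathcal N_{\epsilon_1}C'$ for some $m\ge M$. This proves Step 1.

*Step 2.* By Step 1, the set $K=\bigcap_bL_{\epsilon_1}(0,b)$ has positive measure. Its points are conical. Let $\epsilon=\epsilon_1+R_1$, and suppose that the complement $A$ of $L_\epsilon(k,k)$ has positive measure for some $k$.

If $|\gamma|\ge k$, then $\gamma*A$ is disjoint from $K$. Indeed, if $\gamma a\eta\in K\cap\mathcal O_{R_0}(\gamma)$ with $a\in F$, then taking $b\ge|\gamma|+k$ and using (4) shows that $\eta\in L_\epsilon(k,k)$. By (4) and Lemma 2.4 (ii), almost every conical point lies outside $K$. This is a contradiction. □

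**Lemma 4.3.** *Every schedule contained in $\mathbb N\times\Gamma_0$ is marked.*

**Proof.** While a ray $R_2$-follows an element of $\Gamma_0$, it stays within $R_2+2r$ of some $\gamma\Gamma_0o$, by convexity. If it also $R_2$-follows $\omega$ during that time, then $\omega\in F_0\Gamma_0F_0$, where $F_0=\{f\in\Gamma:|f|\le2R_2+2r\}$. This set is a finite union of cosets of conjugates of $\Gamma_0$. A group is never a finite union of cosets of subgroups of infinite index [Neu]. Hence the complement of $F_0\Gamma_0F_0$ is infinite, and it consists of markers, with $D=0$. □

**Proof of Theorem 4.1.** Let
$$W=\{(m,\alpha)\in\mathbb N\times\Gamma_0:h(m)\le|\alpha|\le h(m)+N\},$$
so that $p_m=\Phi(h(m))$. By convexity, $E(W)\subset L$.

(i) Assume that $\mu(L)>0$. We prove that $\operatorname{cap}(g)>0$. Let $\epsilon$ be given by Proposition 4.2, and let $k\in\mathbb N$. For almost every $\xi$ and infinitely many $m$, the points $\xi_{m-k}$ and $\xi_{G(m)-k+2\epsilon+2r}$ are within $\epsilon$ of the same translate $C'$. Their projections $y,y'$ on $C'$ satisfy
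$$h(m)+2r\le d(y,y')\le h(m)+2r+4\epsilon.$$
Let $z\in[y,y']$ be at distance $h(m)+2r$ from $y$. There are $\gamma\in\Gamma$ and $\alpha\in\Gamma_0$ with $d(\gamma o,y)\le r$ and $d(\gamma\alpha o,z)\le r$. Then $(m,\alpha)\in W$, and $\xi$ $R$-follows $\alpha$ from time $m-k$, where $R=7\epsilon+3r$.

Thus $\mu(E_R(W-k))=1$ for all $k$, with $R$ independent of $k$. Let $c$ be given by Theorem 3.1 [A] for this $R$. Taking $k=c+N$, we obtain $\operatorname{Cap}(W-N)>0$.

Given an admissible $\nu$ on $W-N$, put $\nu_m=\sum_\alpha\nu(m-N,\alpha)$. By Lemma 2.3, we have $\nu_m\lesssim u(m)\Phi(h(m))$, and
$$u(n-G(m))\lesssim u\big(n-(m-N)-|\alpha|\big)\quad\text{for }(m,\alpha)\in W.$$
So a fixed multiple of $(\nu_m)$ satisfies (9), and $\operatorname{cap}(g)>0$.

(ii) Given $(\nu_m)$ satisfying (9), put $\nu(m,\alpha)=\nu_mw(\alpha)/p_m$ on $W$. Since $u(n-m-|\alpha|)\lesssim u(n-G(m))$ on $W$, a fixed multiple of $\nu$ is admissible. Hence $\operatorname{Cap}(W)>0$. By Lemma 4.3 and Theorem 3.1 [B], $\mu(L)=1$. The first claim now follows from Proposition 4.2.

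Assume (P). For all $R,\epsilon'>0$, there is $\tau$ such that every segment in $\mathcal N_RC$ lies in $\mathcal N_{\epsilon'}C$, apart from two end pieces of length $\tau$. Otherwise, translating by $\Gamma_0$ and passing to a limit would give a line in $\mathcal N_RC$ not contained in $C$. A ray $\rho$ ending at $\xi$ satisfies $d(\rho(t),\xi_t)\le d(\rho(0),o)$ for all $t$. If $\xi\in\bigcap_kL_\epsilon(k,k)$, take $R=\epsilon+d(\rho(0),o)$ and $k\ge\tau+1$. This shows that $\rho$ is $(\epsilon',g)$-Liouville.

(iii) The first claim follows from (9). Assume that the series diverges. If $\inf u>0$, apply case 2 of Theorem 3.1 [B] to $W$. If $g$ is non decreasing, then $h(m)=\lfloor g(m)\rfloor$, and we apply case 3 to the larger schedule $\{(m,\alpha)\in\mathbb N\times\Gamma_0:|\alpha|\ge h(m)\}$. In both cases $\mu(L)=1$, so $\operatorname{cap}(g)>0$ by (i). □

## 5 Series tests and logarithm laws

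We keep the setting of Section 4, with $\mu$ conformal of dimension $\delta$ and $U(t)\to+\infty$. Let $\delta_0$ be the critical exponent of $\Gamma_0$, and let $\chi=\delta-\delta_0$.

Let $a(T)$ be the number of $\alpha\in\Gamma_0$ with $T\le|\alpha|\le T+N$. By (8), every element of $\Gamma_0$ of length $T+O(1)$ is at bounded distance from one counted by $a(T)$. Cutting a segment of $C$ in two then gives $a(S+T)\lesssim a(S)a(T)$. By Fekete's lemma,
$$e^{-\chi T}\lesssim\Phi(T)\le e^{-(\chi+o(1))T}.\tag{10}$$
The sum $\sum_{\alpha\in\Gamma_0}w(\alpha)$ is finite, by Theorem 3.1 [B] applied to $\mathbb N\times\Gamma_0$. Hence $\chi>0$.

If $X$ is CAT(−1), then $a(T)\asymp e^{\delta_0T}$ for $N$ large (by [Coo], or directly if $\Gamma_0$ is elementary), so that $\Phi(T)\asymp e^{-\chi T}$. Note also that (1) is equivalent to $\inf_{\mathbb R_+}u>0$, by (5) and Lemma 2.3.

**Proof of Theorem 1.1.** Let $g_n=\inf_{[n,n+1]}g$. We have
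$$\inf_{j\in\mathbb N}(j+g_{m+j})-1\le h(m)\le g_m+1,$$
hence $e^{-\chi g_m}\lesssim e^{-\chi h(m)}\lesssim\sum_je^{-\chi j}e^{-\chi g_{m+j}}$. So $\sum e^{-\chi h(m)}$ and $\sum e^{-\chi g_m}$ converge together. Apply Theorem 4.1. □

**Proof of Theorem 1.2.** The map $f=e^{-\chi g}$ is non increasing, so
$$\frac1N\sum_mu(m)f(m)\le\sum_\gamma w(\gamma)f(|\gamma|)\le\sum_mu(m+1)f(m).$$
As $u$ is bounded, $\sum u(m+1)(f(m)-f(m+1))$ converges. The three series thus converge together. Apply Theorem 4.1. □

**Proof of Corollary 1.3.** The argument works in any CAT(0) setting where (P) holds. Let $g=\kappa\log U$ with $\kappa>0$. By (10), the series of Theorem 4.1 (iii) is
$$\sum_m\big(U(m)-U(m-N)\big)\,U(m)^{-\kappa\chi+o(1)}.$$
By the Abel-Dini theorem, applied in each residue class modulo $N$, it diverges if $\kappa\chi<1$ and converges if $\kappa\chi>1$.

If $\rho$ is $(\epsilon,g)$-Liouville, the upper limit in the statement is at least $\kappa$. Conversely, assume that it exceeds $\kappa$. There are intervals $J_i\ni t_i$, with $t_i\to+\infty$ and of length at least $g(t_i)$, that $\rho$ maps into $\epsilon$-neighborhoods of translates of $C$. If their left endpoints are not bounded above, then $\rho$ is $(\epsilon,g)$-Liouville, because $g$ is non decreasing. Otherwise, each $[t,t+g(t)]$ with $t$ large lies in some $J_i$, with the same conclusion. Let $\kappa$ tend to $1/\chi$ from both sides. □

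**Proof of Theorem 1.4.** We take $g(t)=d(t,S)$, where $S\subset\mathbb N$ is the union of disjoint intervals of integers $I_j=[a_j,b_j]$, $j\geq1$, going to infinity. Then $g$ is $1$-Lipschitz, $h(m)=d(m,S)$, and $\int^\infty e^{-\chi g}$ diverges. We arrange that $u(n)\le2^{-j}$ whenever $n$ is within $j$ of $a_j$ or $b_j$. By (5) and (10), this gives
$$\sum_{m\notin S}u(m)\Phi(h(m))\lesssim\sum_j\big(2^{-j}+e^{-\chi j/2}\big)<+\infty.\tag{11}$$

(i) Here $\inf u=0$. By Lemma 2.3, $u$ is arbitrarily small on arbitrarily long intervals, so we can choose $a_j=b_j$ as required. Then $\sum u(m)\Phi(h(m))$ converges, and $\operatorname{cap}(g)=0$.

(ii) Here $u$ tends to $0$ and $\sum u(n)$ diverges. Choose integers $l_j\ge1$ with $\sum_{k=0}^{l_j}u(k)\ge j$. Choose $a_j>b_{j-1}$ so large that $u(n)\le2^{-j}/l_j$ for $n\ge a_j-j$, and then $b_j$ such that
$$\frac1j\le\sum_{n\in I_j}u(n)\le\frac2j.$$
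Then $\sum_{n\in S}u(n)$ diverges, and hence so does the series of Theorem 1.2.

Let $(\nu_m)$ satisfy (9). As $G(m)=m$ on $I_j$, summing the second constraint over $a_j\le n\le b_j+l_j$ gives
$$j\sum_{m\in I_j}\nu_m\le\sum_{n=a_j}^{b_j+l_j}u(n)\le\frac3j.$$
So the mass of $I_j$ is at most $3/j^2$. Together with (11), this shows that $\operatorname{cap}(g)=0$. □

## 6 Spiraling around arbitrary convex subsets

In this section, $X$ is CAT(−1), the measure $\mu$ satisfies (3), and $\sum_\gamma w(\gamma)$ diverges. By case 3 of Theorem 3.1 [B] for the schedule $\mathbb N\times\{1\}$, almost every point is conical.

Let $C$ be any non empty closed convex subset of $X$, for instance a horoball or the convex hull of the limit set of an arbitrary non elementary subgroup. Let $g$ be any map. As before, $L$ is the set of endpoints of the rays that are $(\epsilon,g)$-Liouville for some $\epsilon$. We cannot prescribe $\epsilon$ in this generality: if $C=\{o\}$ and $g=1$, every conical point lies in $L$, but no ray is $(\epsilon,g)$-Liouville when $\epsilon<1/2$.

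Let $\sigma_\alpha:[0,|\alpha|]\to X$ be the geodesic from $o$ to $\alpha o$. For $r>0$, let $W^r$ be the set of pairs $(m,\alpha)$ for which there are $0\le s\le s'\le|\alpha|$, a time $t\ge0$ and a translate $C'$ such that:

(a) $\sigma_\alpha([s,s'])\subset\mathcal N_rC'$, $|t-m-s|\le r$ and $s'-s\ge g(t)-r$;

(b) $d(\sigma_\alpha(v),\Gamma o)>2R_2$ for all $v\in[r,s-r]\cup[s'+r,|\alpha|-r]$.

Thus $\alpha$ records a long enough stay near $C$, from the last previous visit near the orbit to the next one.

**Theorem 6.1.** *We have $\mu(L)=1$ if $\operatorname{Cap}(W^r)>0$ for some $r$, and $\mu(L)=0$ otherwise. If $g$ is non decreasing, or if $\inf_{\mathbb R_+}u>0$, then $\mu(L)=1$ if and only if $\sum_{(m,\alpha)\in W^r}u(m)w(\alpha)$ diverges for some $r$.*

**Proof.** Assume first that $\mu(L)>0$. There are $\epsilon>0$ and $R\ge2R_2+2$ such that a set of positive measure of rays $\xi$ are $(\epsilon,g)$-Liouville and return to $\mathcal N_R(\Gamma o)$ at arbitrarily large times.

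Consider such a ray and a large $t$ with $\xi_{[t,t+g(t)]}\subset\mathcal N_\epsilon C'$. Let $t^-\le t$ be the last time, and $t^+\ge t+g(t)$ the first time, at which the ray is in $\mathcal N_R(\Gamma o)$. Let $\gamma o$ and $\gamma\alpha o$ be corresponding orbit points, and put
$$m=\lfloor t^-\rfloor,\qquad s=\min\{t-t^-,|\alpha|\},\qquad s'=\min\{t+g(t)-t^-,|\alpha|\}.$$
We have $\big||\alpha|-(t^+-t^-)\big|\le2R$. Hence $d(\gamma\sigma_\alpha(v),\xi_{t^-+v})\le3R$ for $0\le v\le|\alpha|$, by convexity. So $\xi$ $(3R+1)$-follows $\alpha$ from time $m$, and $m\to+\infty$ as $t\to+\infty$. The points $\gamma\sigma_\alpha(s)$ and $\gamma\sigma_\alpha(s')$ are within $5R$ of $\xi_t$ and $\xi_{t+g(t)}$ respectively. Thus (a) holds for $r\ge\epsilon+5R$.

In a CAT(−1) space, a segment whose endpoints are within $5R$ of a convex set lies within $1$ of that set, apart from two end pieces of a length $\tau=\tau(R)$. Apply this to $\gamma\sigma_\alpha([0,s])$ and $\xi_{[t^-,t]}$, then to $\gamma\sigma_\alpha([s',|\alpha|])$ and $\xi_{[t+g(t),t^+]}$. Each of these two pieces of $\xi$ either stays at distance at least $R$ from $\Gamma o$, or is a single point. In the latter case, the corresponding interval in (b) is empty for $r>R$. Hence (b) holds as soon as $r>\max\{\tau,R\}$.

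Therefore $\mu(E_{3R+1}(W^r))>0$ for some $r$. Since $W^r+c\subset W^{r+c}$, Theorem 3.1 [A] gives $\operatorname{Cap}(W^{r+c})>0$, and the corresponding series diverges.

Conversely, fix $r$. By (a) and convexity, $E(W^r)\subset L$. If $g$ is non decreasing, then $(m+1,\alpha)\in W^r$ implies $(m,\alpha)\in W^r$, so $(p_m)$ is non increasing. If $W^r$ is marked, the remaining claims thus follow from Theorem 3.1 [B].

Suppose that $W^r$ is not marked, and take $D=r$. For every long enough $\omega$, there are then $\alpha$ occurring in $W^r$, $\theta\in\Gamma$, and $v$ with $r\le v\le v+|\omega|\le|\alpha|-r$, such that
$$d(\sigma_\alpha(v),\theta o)\le2R_2\quad\text{and}\quad d(\sigma_\alpha(v+|\omega|),\theta\omega o)\le2R_2.$$
By (b), both $v$ and $v+|\omega|$ lie in $[s-r,s'+r]$. By (a), the points $o$ and $\omega o$ are hence within $2r+2R_2$ of a common translate of $C$.

Now let $\xi$ be conical. For each time $t$ at which its ray returns to a fixed neighborhood of $\Gamma o$, choose a much later return time $t'\ge t+g(t)$. By the above and convexity, $\xi_{[t,t']}$ lies in a neighborhood of fixed radius of some translate of $C$. So every conical point belongs to $L$, and $\mu(L)=1$ in this case too. □
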